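# A short proof of Nagy's theorem on forbidden subposets with size restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy proved that a family of subsets of $[n]$ has $O\big(\binom{n}{\lfloor n/2\rfloor}\big)$ members if it avoids a fixed coloured poset whose equally coloured elements must be sets of equal size. We prove this by one double count, with no induction and no partition of the maximal chains. If $X$ is the number of members on a random maximal chain and there are $k$ colours, the count gives $\mathbb E X^{2k+1}\le C\,\mathbb E X^{2k}$, and hence $\mathbb EX\le C$.

## 1. Introduction

Let $P$ be a finite poset coloured with $1,\dots,k$, so that whenever $p<q$, the colour of $p$ is smaller than the colour of $q$. A *coloured copy* of $P$ in a family $\mathcal F\subseteq 2^{[n]}$ is an injection $f:P\to\mathcal F$ such that

- $f(p)\subset f(q)$ whenever $p<q$, and
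- $|f(p)|=|f(q)|$ whenever $p$ and $q$ have the same colour.

The following is Nagy's general theorem [7, Theorem 3.2]. His statement asserts only that some constant $C$ exists. We include the value that our proof gives.

**Theorem 1.** *Let $a$ be the size of the largest colour class of $P$, and put $C=(4k^2-1)(a+2)$. For every $n$, a family $\mathcal F\subseteq2^{[n]}$ with no coloured copy of $P$ satisfies*
$$|\mathcal F|\le C\binom{n}{\lfloor n/2\rfloor}.$$

Since $k,a\le|P|$, the constant can be chosen independently of the colouring, as in [7].

**Previous work.** Nagy's proof has two stages. He first treats diamonds, the posets with three levels of sizes $1,a,1$ [7, Theorem 2.19]. For this he partitions the maximal chains by their smallest and largest members of $\mathcal F$, following Griggs, Li and Lu [4], and estimates a sum of reciprocal binomial coefficients. He then inducts on the number of colours, removing a diamond-free subfamily at each step [7, Lemma 3.3]. This is the simplest previous proof that I know.

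Two earlier arguments for induced subposets are closely related.

- Patkós [8] obtained asymptotically sharp bounds for many complete multilevel posets. He uses a finer chain partition, which marks a chain where a large antichain first becomes available. As noted in [3], the copies he finds have levels consisting of sets of equal size.
- Lu and Milans [5, Lemma 1] gave an inductive step for placing one poset above another. It rests on partitioning the chains by their first or last member of $\mathcal F$.

**What is new.** Section 2 replaces both stages of Nagy's proof by a comparison of two consecutive moments. It treats all colours at once and needs no diamond theorem, chain partition or induction. Its only estimates on binomial coefficients are that the middle one is the largest and that $\binom dj\ge d$ for $0<j<d$.

The random chain is Lubell's [6]. Counting chains with several marked members is also a known device; see Bukh [1] and Das, Gan and Sudakov [2]. The new step is to erase a mark that has few alternatives of its size between its two neighbours. No result from these papers is assumed.

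The constant in Theorem 1 is larger than the one implicit in Nagy's proof. Section 3, which is not needed for Theorem 1, gives a constant at least as good as his.

## 2. Proof of Theorem 1

For $A\subseteq B\subseteq[n]$, call the interval $[A,B]=\{S:A\subseteq S\subseteq B\}$ *thin* if it contains at most $a$ members of $\mathcal F$ of each size. We begin with two observations.

**(i)** *If $A_0\subseteq A_1\subseteq\dots\subseteq A_k$, then some $[A_{i-1},A_i]$ is thin.*

Otherwise each $[A_{i-1},A_i]$ contains $a+1\ge2$ members of $\mathcal F$ of equal size, and these must lie strictly between $A_{i-1}$ and $A_i$. Mapping the elements of colour $i$ injectively to these sets, for every $i$, gives a coloured copy of $P$.

**(ii)** *A uniformly random maximal chain of a thin interval $[A,B]$ contains on average at most $a+2$ members of $\mathcal F$.*

Let $d=|B\setminus A|$. The endpoints contribute at most $2$. For $0<j<d$, level $j$ of the interval has $\binom dj\ge d$ sets, so it contributes at most $a/d$.

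**The double count.** Let $\mathcal C$ be a uniformly random maximal chain of $2^{[n]}$. Put $X=|\mathcal C\cap\mathcal F|$ and $m=2k$. Then $X^m$ counts the ordered $m$-tuples of members of $\mathcal C\cap\mathcal F$, with repetitions allowed.

If such a tuple $T$ is sorted as $T_1\subseteq\dots\subseteq T_m$, call the $m-1$ intervals $[T_j,T_{j+1}]$ its *gaps*. Let $Y_T$ be the number of members of $\mathcal C\cap\mathcal F$ that lie in a thin gap of $T$.

Take any $(m+1)$-tuple from $\mathcal C\cap\mathcal F$, and let $F_0\subseteq F_1\subseteq\dots\subseteq F_{2k}$ be its entries in sorted order. By (i), some $[F_{2i-2},F_{2i}]$ is thin. Erasing the entry $F_{2i-1}$ leaves an $m$-tuple $T$, and the erased set lies in a thin gap of $T$. The original tuple is determined by $T$, the erased set and its position. Therefore
$$X^{m+1}\le(m+1)\sum_{T\in(\mathcal C\cap\mathcal F)^m}Y_T .$$

Given that $\mathcal C$ passes through the sets of a fixed tuple $T$, its part in each gap is a uniformly random maximal chain of that gap. By (ii), the conditional mean of $Y_T$ is at most $(m-1)(a+2)$. Taking expectations,
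$$\mathbb E X^{m+1}\le (m+1)(m-1)(a+2)\sum_{T\in\mathcal F^m}\Pr(\mathcal C\text{ passes through }T)=C\,\mathbb E X^m .$$

Since $X-C$ and $X^m-C^m$ have the same sign, $C^m(X-C)\le X^m(X-C)$. We have just shown that the right side has mean at most $0$, so $\mathbb EX\le C$. Finally, a set $F$ lies on $\mathcal C$ with probability $1/\binom n{|F|}$, so
$$\frac{|\mathcal F|}{\binom n{\lfloor n/2\rfloor}}\le\sum_{F\in\mathcal F}\frac1{\binom n{|F|}}=\mathbb EX\le C.\qquad\blacksquare$$

## 3. Supplement: the value of the constant

For $a_1,\dots,a_k\ge2$, let $K$ be the poset with levels of sizes $1,a_1,\dots,a_k,1$, in which each element is below all elements of higher levels. Colour $K$ by level. A coloured copy of $K$ contains a coloured copy of every $P$ that has at most $a_i$ elements of colour $i$ for each $i$. For $K$, Nagy's proof gives the constant
$$\sum_{i=1}^k3\big(\lceil\log_3(a_i-1)\rceil+1\big).\tag{1}$$

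We improve this by combining observations (i) and (ii) with a simplified form of Patkós's chain partition [8]. Let $r(a)$ be the least $r$ with $\binom r{\lfloor r/2\rfloor}\ge a$, and put
$$w(a)=\min\{a+1,\ r(a)+2\}.$$

**Proposition 2.** *If $\mathcal F\subseteq2^{[n]}$ has no coloured copy of $K$, then*
$$|\mathcal F|\le\Big(\sum_{i=1}^k w(a_i)\Big)\binom n{\lfloor n/2\rfloor}.$$
*No constant smaller than $\sum_i r(a_i)$ works for all $n$.*

This determines the best constant for $K$ to within $2k$. The lower bound is the construction of [8], which also has a slightly sharper form of the interval estimate below when $a_i$ is sufficiently large.

*Proof.* Call an interval *$i$-thin* if it contains fewer than $a_i$ members of $\mathcal F$ of each size.

*One interval.* We claim that a random maximal chain of an $i$-thin interval $[A,B]$ contains on average at most $w(a_i)$ members of $\mathcal F$. Observation (ii), with $a_i-1$ in place of $a$, gives the bound $a_i+1$. This settles $a_i\in\{2,3\}$, where $r(a_i)=a_i$.

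For $a_i\ge4$, put $t=\lfloor r(a_i)/2\rfloor\ge2$, so that $a_i\le\binom{2t+1}t$. It suffices to prove the bound $2t+2$. This is trivial if $d=|B\setminus A|\le2t$, so let $d\ge2t+1$. The lowest $t$ and highest $t$ levels contribute at most $2t$. The other levels contribute at most $a_iu_d$, where $u_d=(d-2t+1)/\binom dt$. With $x=d-2t+1\ge2$, we have
$$\frac{u_{d+1}}{u_d}=\frac{(x+1)(x+t)}{x(x+2t)}\le1,$$
because $x+t\le xt$. Hence $a_iu_d\le a_iu_{2t+1}\le2$, which proves the claim.

*Cutting a chain.* For a maximal chain that meets $\mathcal F$, let $A_1$ and $Z$ be its smallest and largest members of $\mathcal F$. Given $A_i$, let $B_i$ be the largest set of the chain in $[A_i,Z]$ for which $[A_i,B_i]$ is $i$-thin. If $B_i=Z$, stop. Otherwise let $A_{i+1}$ be the set following $B_i$ on the chain, so that $[A_i,A_{i+1}]$ is not $i$-thin.

The process stops at some step $s\le k$. Otherwise the argument of (i), applied to $A_1\subset\dots\subset A_{k+1}$, would give a coloured copy of $K$ with bottom $A_1$ and top $Z$.

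Changing the chain strictly between $A_i$ and $B_i$ leaves the sequence $A_1,B_1,\dots,A_s,B_s$ unchanged. Indeed, $A_1$ and $Z$ stay the same, each $[A_j,B_j]$ is $j$-thin, and for $j<s$ no interval containing $[A_j,A_{j+1}]$ is $j$-thin. So, conditional on this sequence, a random maximal chain is uniform within each $[A_i,B_i]$. These intervals cover all its members of $\mathcal F$. The claim gives $\mathbb EX\le\sum_iw(a_i)$, and the upper bound follows as in Section 2.

*Lower bound.* In a coloured copy of $K$, let $I_i$ and $U_i$ be the intersection and the union of the $a_i$ sets of the $i$th inner level. Then $|U_i|-|I_i|\ge r(a_i)$, and $U_i\subseteq I_{i+1}$ for $i<k$. So the top and bottom sets differ in size by at least $R=\sum_ir(a_i)$. The $R$ middle levels of $2^{[n]}$ therefore contain no coloured copy of $K$, and they have $(R-o(1))\binom n{\lfloor n/2\rfloor}$ members. $\blacksquare$

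**Comparison with (1).** Put $L=\lceil\log_3(a-1)\rceil+1$. If $a=2$, then $w(a)=3=3L$. If $a\ge3$, then $L\ge2$ and
$$a\le6\cdot3^{L-2}\le\binom{3L-2}{L}.$$
For the second inequality, choose two of four points and one point from each of $L-2$ further triples. Thus $w(a)\le r(a)+2\le3L$, and the constant in Proposition 2 never exceeds (1). As $a\to\infty$, we have $w(a)\sim\log_2a$, whereas $3L\sim3\log_3a\approx1.89\log_2a$.

## References

1. B. Bukh, Set families with a forbidden subposet, *Electron. J. Combin.* 16 (2009), R142.
2. S. Das, W. Gan and B. Sudakov, Sperner's theorem and a problem of Erdős, Katona and Kleitman, *Combin. Probab. Comput.* 24 (2015), 585–608.
3. D. Gerbner, A. Methuku, D. T. Nagy, B. Patkós and M. Vizer, Forbidding rank-preserving copies of a poset, arXiv:1710.09086.
4. J. R. Griggs, W.-T. Li and L. Lu, Diamond-free families, *J. Combin. Theory Ser. A* 119 (2012), 310–322.
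5. L. Lu and K. G. Milans, Set families with forbidden subposets, arXiv:1408.0646.
6. D. Lubell, A short proof of Sperner's lemma, *J. Combin. Theory* 1 (1966), 299.
7. D. T. Nagy, Forbidden subposet problems with size restrictions, arXiv:1608.06646.
8. B. Patkós, Induced and non-induced forbidden subposet problems, *Electron. J. Combin.* 22(1) (2015), P1.30.
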